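\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\bf R}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\nm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1.}}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1.}}{$\Box$\medskip}

\begin{document}

\title{Existence of solutions for a fractional porous medium\\
equation with a source term and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize, up to a multiplicative constant, the initial traces of
nonnegative solutions to $\partial_tu+(-\Delta)^{\theta/2}u^m=u^p$ for all
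$0<\theta<2$, $m>0$ and $p>\max\{1,m\}$. They are the measures dominated by a
Bessel capacity which depends on $m$ and $p$ only through $p-m$. The criterion
applies to local and global solutions and to measurable jump kernels. It gives
the optimal singularities of the initial data and the Fujita exponent.
\end{abstract}

\noindent{\it MSC:} 35A01; 35K65; 35K67; 35R11; 31C15\\
{\it Keywords:} Fractional porous medium equation; Initial trace; Bessel capacity

\section{Introduction}
We consider nonnegative solutions to the Cauchy problem
\begin{equation}\label{eq:P}
\left\{
\begin{aligned}
&\partial_tu+Lu^m=u^p,\quad && x\in\R^N,\ t>0,\\
&u(0)=\mu && \mbox{in}\quad\R^N,
\end{aligned}
\right.
\end{equation}
where $N\ge1$, $m>0$, $p>\max\{1,m\}$ and $\mu$ is a nonnegative Radon measure.
The operator $L$ is given by
$$
Lv(x):=\frac12\int_{\R^N}\big(2v(x)-v(x+h)-v(x-h)\big)J(h)\,dh,
$$
where $J$ is an even measurable function such that
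\begin{equation}\label{eq:J}
\kappa^{-1}|h|^{-N-\theta}\le J(h)\le\kappa|h|^{-N-\theta}
\end{equation}
for some $0<\theta<2$ and $\kappa\ge1$. These assumptions are in force
throughout. The model case is $L=(-\Delta)^{\theta/2}$, for which the diffusion
in \eqref{eq:P} is the fractional porous medium operator if $m>1$ and the
fractional fast diffusion operator if $m<1$. Our aim is to decide which measures
$\mu$ admit a solution on a given time interval.

Let us first describe what is known when the diffusion is linear or local, or
when the source is absent.
\begin{itemize}
\item[(a)] Let $m=1$. For $L=-\Delta$, Baras and Pierre \cite{BP} characterized
solvability by duality; criteria in terms of capacities can be found in
\cite{Ng}. For $L=(-\Delta)^{\theta/2}$, the Fujita exponent $1+\theta/N$ is due
to Sugitani \cite{Su}. Hisa and Ishige \cite{HI} constructed initial traces,
estimated their mass on balls and found the optimal point singularities.
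\item[(b)] Let $L=-\Delta$ and $1\le m<p$. Andreucci and DiBenedetto \cite{AD}
constructed initial traces and characterized local solvability for $p<m+2/N$.
For $p\ge m+2/N$, Ishige, Miyake and Sato \cite{IMS} recently found the optimal
point singularities. Their necessary conditions bound the mass of $\mu$ on balls,
while their sufficient conditions require $\mu$ to be a function in a Morrey-type
space. Such bounds on the mass of balls are not sufficient even for $m=1$
(see \cite{Ta}).
\item[(c)] For $\partial_tu+(-\Delta)^{\theta/2}u^m=0$, the $L^1$ theory was
developed in \cite{PQRV}. Initial traces and measure data were studied in
\cite{BV,GMP,RC}.
\end{itemize}
The existence proofs in (a) rely on the linear growth of the diffusion, and those
in (b) on local energy estimates. When the diffusion is both nonlinear and
nonlocal, we know of no earlier criterion for the solvability of \eqref{eq:P}
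with singular data, even for a single point singularity. In this paper we obtain
a criterion for arbitrary measures in the whole range of the parameters. It also
covers very fast diffusion, that is, $m\le(N-\theta)/N$.

We begin with the notion of solution.
\begin{definition}\label{D:sol}
Let $0<T\le\infty$ and let $u\ge0$ be measurable in $\R^N\times(0,T)$. We call
$u$ a solution to problem~\eqref{eq:P} in $\R^N\times[0,T)$ if
$u\in L^p_{loc}(\R^N\times[0,T))$, $(1+|x|)^{-N-\theta}u^m\in L^1(\R^N\times I)$
for all compact intervals $I\subset[0,T)$, and
\begin{equation}\label{eq:weak}
\int_0^T\!\!\int_{\R^N}\big(-u\,\partial_t\varphi+u^mL\varphi-u^p\varphi\big)\,dx\,dt
=\int_{\R^N}\varphi(x,0)\,d\mu(x)
\end{equation}
for all $\varphi\in C_0^\infty(\R^N\times[0,T))$. If the same holds with $[0,T)$
replaced by $(0,T)$, we call $u$ a solution to the equation in $\R^N\times(0,T)$.
\end{definition}
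Set
$$
q:=p-m+1,\qquad \alpha:=\frac{\theta}{q},\qquad n:=\frac{p-1}{p-m},\qquad
p_c:=m+\frac{\theta}{N}.
$$
Primes on $p$ and $q$ denote H\"older conjugates, so that
$\alpha q'=\theta/(p-m)$. Let $G_\alpha$ be the Bessel kernel, that is, the
convolution kernel of $(1-\Delta)^{-\alpha/2}$. For a compact set $K\subset\R^N$
and $R>0$, put
\begin{align*}
\Cp(K)&:=\inf\left\{\|g\|_{L^{q'}}^{q'}\,:\,g\ge0,\ G_\alpha*g\ge1\mbox{ on }K\right\},\\
\Cp_R(K)&:=R^{N-\alpha q'}\Cp(R^{-1}K).
\end{align*}
For $0<T<\infty$, let $R_T:=T^{1/(\theta n)}$ and let $\nm{\mu}_T\in[0,\infty]$
be the least constant such that
$$
\mu(K)\le\nm{\mu}_T\,\Cp_{R_T}(K)\quad\mbox{for all compact sets }K\subset\R^N.
$$
We also set $\nm{\mu}_\infty:=\sup_{T>0}\nm{\mu}_T$. Below, the constants
$\gamma$, $\gamma'$, $\gamma_1$ and $\gamma_2$ are positive and, unless stated
otherwise, depend only on $N$, $\theta$, $\kappa$, $m$ and $p$. Our first result
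gives the necessary condition.
\begin{theorem}\label{T:1}
There exists $\gamma_1$ with the following property. Let $u$ be a solution to the
equation in $\R^N\times(0,T)$, where $0<T\le\infty$. Then there is a unique
nonnegative Radon measure $\mu$ such that
\begin{equation}\label{eq:trace}
\operatorname*{ess\,lim}_{t\to+0}\int_{\R^N}u(x,t)\eta(x)\,dx=\int_{\R^N}\eta\,d\mu,
\qquad\eta\in C_0^\infty(\R^N).
\end{equation}
It is the only initial datum for which $u$ solves problem~\eqref{eq:P} in
$\R^N\times[0,T)$, and
$$
\nm{\mu}_T\le\gamma_1.
$$
\end{theorem}
The second result shows that the same condition, with a smaller constant, is
sufficient.
\begin{theorem}\label{T:2}
There exists $\gamma_2$ such that, if $0<T\le\infty$ and
$$
\nm{\mu}_T\le\gamma_2,
$$
then problem~\eqref{eq:P} has a solution in $\R^N\times[0,T)$.
\end{theorem}
The capacity involves $m$ and $p$ only through $p-m$. Hence the two theorems
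yield a transference principle. The choice $\tilde m=1$, $\tilde p=q$ below
reduces the solvability of \eqref{eq:P} to that of a semilinear equation.
\begin{corollary}\label{C:1}
Let $\tilde m>0$ and $\tilde p>1$ satisfy $\tilde p-\tilde m=p-m$. There exists
$\gamma$, depending also on $\tilde m$, such that, if problem~\eqref{eq:P} has a
solution in $\R^N\times[0,T)$, then the problem with $(m,p,\mu)$ replaced by
$(\tilde m,\tilde p,\gamma\mu)$ has a solution in
$\R^N\times[0,T^{(\tilde p-1)/(p-1)})$.
\end{corollary}
To state the consequences for point singularities, set
$$
\mu_*(x):=\left\{
\begin{aligned}
&|x|^{-\frac{\theta}{p-m}}&&\mbox{if}\quad p>p_c,\\
&|x|^{-N}\left[\log\left(e+|x|^{-1}\right)\right]^{-\frac N\theta-1}&&\mbox{if}\quad p=p_c.
\end{aligned}\right.
$$
\begin{corollary}\label{C:2}
{\rm(1)} Let $p<p_c$. Then problem~\eqref{eq:P} has a local-in-time solution if
and only if $\sup_x\mu(B(x,1))<\infty$.\\
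{\rm(2)} Let $p\ge p_c$. There exist $\gamma$ and $\gamma'$ such that
problem~\eqref{eq:P} has no local-in-time solution if $\mu\ge\gamma\mu_*$ near
the origin, and has one if $\mu\le\gamma'\mu_*+C_0$ for some $C_0\ge0$.
\end{corollary}
\begin{corollary}\label{C:3}
{\rm(1)} Let $p\le p_c$. Then every solution to the equation in
$\R^N\times(0,\infty)$ vanishes almost everywhere.\\
{\rm(2)} Let $p>p_c$, and let $\Cp_\infty$ be defined as $\Cp$ with $G_\alpha$
replaced by the kernel of $(-\Delta)^{-\alpha/2}$. Then $\nm{\mu}_\infty$ is the
least constant $c$ such that $\mu(K)\le c\,\Cp_\infty(K)$ for all compact sets
$K$. There exists $\gamma'$ such that problem~\eqref{eq:P} has a global-in-time
solution if $\mu\le\gamma'\mu_*$.
\end{corollary}
\begin{remark}
{\rm(i)} Corollary~{\rm\ref{C:3}} shows that $p_c$ is the Fujita exponent of
\eqref{eq:P}. Nonexistence statements such as assertion~{\rm(1)} are within the
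scope of the classical test function method {\rm\cite{MP}}. The new point there
is assertion~{\rm(2)}.\\
{\rm(ii)} We do not determine the best values of $\gamma_1$ and $\gamma_2$, and we
do not discuss uniqueness. The proof of Theorem~{\rm\ref{T:2}} uses the jumps of
$L$ and does not apply to $L=-\Delta$.
\end{remark}

Let us outline the proofs. For Theorem~\ref{T:1} we test the equation with powers
of a cut-off function and use the convexity inequality of \cite{CC}, as in
\cite[Lemma~2.1]{HIT}; the method goes back to \cite{BP,MP}. If $m\ne1$, the
derivative in time and the operator $L$ have to be estimated in different
Lebesgue spaces. We therefore build the cut-off function from dyadic bumps, each
with a lifetime depending on its height as well as on its width.

Theorem~\ref{T:2} rests on a pointwise estimate for solutions to
$\partial_tu+Lu^m=f\ge0$. Up to lower order terms, it reads
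\begin{equation}\label{eq:idea}
\int_0^Tu(x,t)^p\,dt\le C\,(G_\alpha*\nu)(x)^q,\qquad \nu:=u(0)+\int_0^Tf\,dt
\end{equation}
(see Proposition~\ref{P:key}). For $f=u^p$ this is a stationary inequality for
$\nu$, which we close by a theorem of Maz'ya and Verbitsky \cite{MV}, in the
manner of the elliptic theory \cite{AP,KV}. To prove \eqref{eq:idea} we keep the
term in Kato's inequality that accounts for jumps from $\{u>\lambda\}$ to
$\{u<\lambda\}$. This term is known from regularity theory \cite{CCV} and from the
theory of entropy solutions \cite{AAO,CJ}. Where $\{u\ge\lambda\}$ is sparse, it
acts as a linear damping on $(u^m-\lambda^m)_+$, whatever the value of $m$. We
then raise the level from one scale to the next, as in the potential estimates of
\cite{KM} and, for the local porous medium equation, of \cite{BDG,LS}.

Section~2 contains the proof of Theorem~\ref{T:1}. Approximate solutions are
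constructed in Section~3 and estimated in Section~4. Theorem~\ref{T:2} is proved
in Section~5, and the corollaries in Section~6.

\section{Proof of Theorem~\ref{T:1}}
From now on $C$ and $c$ stand for positive constants that may change from one
occurrence to the next. Unless indicated otherwise, they depend only on $N$,
$\theta$, $\kappa$, $m$ and $p$. Integrals in $x$ without a domain are over
$\R^N$, and $\chi_E$ is the indicator function of $E$.

If $u$ solves problem~\eqref{eq:P} in $\R^N\times[0,T)$ and $R>0$, then
\begin{equation}\label{eq:scale}
u_R(x,t):=R^{\frac{\theta}{p-m}}u(Rx,R^{\theta n}t)
\end{equation}
solves it in $\R^N\times[0,R^{-\theta n}T)$ with the kernel $R^{N+\theta}J(Rh)$
and the initial datum $\mu_R(E):=R^{\alpha q'-N}\mu(RE)$. The new kernel satisfies
\eqref{eq:J}, and $\nm{\mu_R}_{R^{-\theta n}T}=\nm{\mu}_T$. Thus it is enough to
prove Theorem~\ref{T:1} for $T=1$.

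Fix an integer $k\ge\max\{p',p/(p-m)\}$. For $v\in C_0^\infty(\R^N\times[0,1))$
with $0\le v\le1$, set
$$
{\cal E}(v):=\int_0^1\!\!\int\Big(|\partial_tv|^{p'}+(Lv)_+^{\frac p{p-m}}\Big)\,dx\,dt.
$$
\begin{lemma}\label{L:test}
Let $u$ be a solution to the equation in $\R^N\times(0,1)$. Then there is a
nonnegative Radon measure $\mu$ satisfying \eqref{eq:trace}, $u$ solves
problem~\eqref{eq:P} in $\R^N\times[0,1)$, and
\begin{equation}\label{eq:test}
\int v(x,0)^k\,d\mu(x)\le C{\cal E}(v)
\end{equation}
for all $v$ as above.
\end{lemma}
\begin{pf}
Since $a^k-b^k\le ka^{k-1}(a-b)$ for $a,b\ge0$, we have $Lv^k\le kv^{k-1}Lv$.
Young's inequality then gives
$$
-u\,\partial_tv^k+u^mLv^k\le\frac12u^pv^k
+C\Big(|\partial_tv|^{p'}+(Lv)_+^{\frac p{p-m}}\Big).
$$
Let $\xi_\epsilon(t)$ be smooth and nondecreasing, equal to $0$ for
$t\le\epsilon$ and to $1$ for $t\ge2\epsilon$, with $\xi_\epsilon'\le2/\epsilon$.
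Testing the equation with $\xi_\epsilon v^k$, we get
\begin{equation}\label{eq:test2}
\int_0^1\!\!\int\xi_\epsilon'\,uv^k\,dx\,dt
+\frac12\int_0^1\!\!\int\xi_\epsilon u^pv^k\,dx\,dt\le C{\cal E}(v).
\end{equation}
Let $\epsilon\to0$ and take for $v$ the translates of a fixed function. It follows
that
$$
\sup_{z\in\R^N}\int_0^{T'}\!\!\int_{B(z,1)}u^p\,dx\,dt<\infty\quad\mbox{for}\quad T'<1.
$$
Since $m<p$, the integrability conditions of Definition~\ref{D:sol} hold up to
$t=0$. For $\eta\in C_0^\infty(\R^N)$ we have $|L\eta|\le C_\eta(1+|x|)^{-N-\theta}$.
Hence the distributional derivative $\int(u^p\eta-u^mL\eta)\,dx$ of
$t\mapsto\int u\eta\,dx$ is integrable near $t=0$, and the limit in
\eqref{eq:trace} exists. It is a nonnegative linear functional of $\eta$, hence a
Radon measure $\mu$. Testing with $\xi_\epsilon\varphi$ and letting $\epsilon\to0$
gives \eqref{eq:weak}. The same limit in \eqref{eq:test2} gives \eqref{eq:test}.
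\end{pf}

Let ${\cal D}$ be the family of half-open dyadic cubes $Q$ of side $\ell_Q\le1$,
and let $2Q$ be the concentric open cube of side $2\ell_Q$.
\begin{lemma}\label{L:cut}
Let $c_Q\ge0$ $(Q\in{\cal D})$, with only finitely many $c_Q\ne0$. Then there is
$v\in C_0^\infty(\R^N\times[0,1))$ with $0\le v\le1$ such that
$$
v(\cdot,0)\ge\frac13\quad\mbox{on}\quad\Big\{\sum_Qc_Q\chi_Q\ge1\Big\},\qquad
{\cal E}(v)\le C\sum_Qc_Q^{q'}\ell_Q^{N-\alpha q'}.
$$
\end{lemma}
\begin{pf}
The proof has three steps.

\step{1}
Replacing $c_Q$ by $\min\{c_Q,1\}$ does not change the set in the statement, so we
assume that $c_Q\le1$. Put $a_Q:=c_Q\ell_Q^{-\theta}$ and
$a_*:=(1-2^{-\theta})/2$. The cubes with $a_Q<a_*$ contribute at most
$a_*\sum_{j\ge0}2^{-j\theta}=1/2$ to $\sum_Qc_Q\chi_Q$. We discard them, and the
sums below run over the remaining cubes. Set
$$
t_Q:=\tau c_Qa_Q^{-n}=\tau\ell_Q^\theta a_Q^{1-n}=\tau c_Q^{1-n}\ell_Q^{\theta n}.
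$$
Then $t_Q\le\tau a_*^{1-n}$ if $n\ge1$, and $t_Q\le\tau$ if $n<1$. We fix $\tau>0$
so that $t_Q\le1/2$ in both cases.

Take $\beta_Q\in C_0^\infty(2Q)$ with $0\le\beta_Q\le1$, $\beta_Q=1$ on $Q$ and
$|\nabla^i\beta_Q|\le C\ell_Q^{-i}$ for $i=1,2$. Take
$\omega\in C^\infty([0,\infty))$ with $0\le\omega\le1$, $\omega(0)=1$ and
$\omega=0$ on $[1,\infty)$. Define
$$
\zeta(x,t):=\sum_Qc_Q\,\omega(t/t_Q)\,\beta_Q(x)^2,\qquad v:=1-e^{-\zeta}.
$$
On the set in the statement, $v(\cdot,0)\ge1-e^{-1/2}>1/3$.

\step{2}
Let $X_Q(x,t):=\chi_{2Q}(x)\chi_{[0,t_Q]}(t)$. We show that
\begin{equation}\label{eq:vbound}
|\partial_tv|\le C\sum_Qa_Q^nX_Q,\qquad Lv\le C\sum_Qa_QX_Q.
\end{equation}
The first inequality follows from $c_Q/t_Q=a_Q^n/\tau$. For the second, fix $x$,
$t$ and $h$. Let $\zeta_1$ be the part of the sum defining $\zeta(\cdot,t)$ that
comes from the cubes with $X_Q(x,t)=1$ and $\ell_Q\ge|h|$, and put
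$v_1:=1-e^{-\zeta_1}$. Then $v(\cdot,t)\ge v_1$ in $\R^N$ and
$$
v(x,t)\le v_1(x)+\sum_{\ell_Q<|h|}c_QX_Q(x,t).
$$
Let $S:=\sum_{\ell_Q\ge|h|}c_Q\ell_Q^{-2}X_Q(x,t)$. We have
$|\nabla^2\zeta_1|\le CS$ and, by the Cauchy--Schwarz inequality,
$|\nabla\zeta_1|^2\le C\zeta_1S$. Thus
$|\nabla^2v_1|\le Ce^{-\zeta_1}(1+\zeta_1)S\le CS$ in $\R^N$. Consequently,
$$
2v(x,t)-v(x+h,t)-v(x-h,t)\le C\sum_Qc_Q\min\{1,|h|^2\ell_Q^{-2}\}X_Q(x,t).
$$
Integration against $J$ gives the second inequality in \eqref{eq:vbound}.

\step{3}
Let $(\sigma,s)$ be either $(n,p')$ or $(1,p/(p-m))$. In both cases $s>1$ and
$\sigma s=p/(p-m)$. Fix $x$. Let ${\cal Q}_i$ be the set of cubes with $x\in2Q$ and
$2^i\le t_Q<2^{i+1}$, and let $A_i$ be the largest $a_Q$ in ${\cal Q}_i$ (zero if
${\cal Q}_i$ is empty). Since $\ell_Q^\theta=\tau^{-1}t_Qa_Q^{n-1}$, for each
integer $j$ at most $C$ cubes in ${\cal Q}_i$ satisfy $2^j\le a_Q<2^{j+1}$. Hence
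$\sum_{Q\in{\cal Q}_i}a_Q^\sigma\le CA_i^\sigma$. By the discrete Hardy inequality,
$$
\int_0^\infty\Big(\sum_Qa_Q^\sigma X_Q\Big)^sdt
\le C\sum_l2^l\Big(\sum_{i\ge l}A_i^\sigma\Big)^s
\le C\sum_i2^iA_i^{\sigma s}\le C\sum_Qa_Q^{\frac p{p-m}}t_Q\chi_{2Q}(x).
$$
We integrate in $x$ and use $p/(p-m)+1-n=q'$ and $\theta q'-\theta=\alpha q'$.
Together with \eqref{eq:vbound}, this gives
$$
{\cal E}(v)\le C\sum_Qa_Q^{q'}\ell_Q^{N+\theta}=C\sum_Qc_Q^{q'}\ell_Q^{N-\alpha q'},
$$
as claimed.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{T:1}]
Let $T=1$. The measure $\mu$ is given by Lemma~\ref{L:test}, and each of
\eqref{eq:weak} and \eqref{eq:trace} determines it. Let $c_Q$ be as in
Lemma~\ref{L:cut}, and put $\phi:=\sum c_Q\chi_Q$ and
$S:=\sum c_Q^{q'}\ell_Q^{N-\alpha q'}$. Lemmas~\ref{L:test} and \ref{L:cut},
applied to $c_Q/s$, give $\mu(\{\phi\ge s\})\le Cs^{-q'}S$ for $s>0$. Hence, for
every compact set $K$,
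$$
\sum_Qc_Q\,\mu(K\cap Q)\le\int_0^\infty\min\{\mu(K),Cs^{-q'}S\}\,ds
\le C\mu(K)^{\frac1q}S^{\frac1{q'}}.
$$
By the duality between $\ell^{q'}$ and $\ell^q$,
\begin{equation}\label{eq:dual}
\sum_{Q\in{\cal D}}\mu(K\cap Q)^q\,\ell_Q^{\theta-N(q-1)}\le C\mu(K).
\end{equation}
We now use Wolff's inequality: every nonnegative Radon measure $\nu$ satisfies
$$
\|G_\alpha*\nu\|_{L^q}^q\le C\sum_{Q\in{\cal D}}\nu(Q)^q\,\ell_Q^{\alpha q-N(q-1)}.
$$
For $\alpha q'\le N$, see \cite{HW} and \cite[Theorem~4.5.2]{AH}. For
$\alpha q'>N$ it follows from Minkowski's inequality, using only the unit cubes,
because $G_\alpha$ lies in $L^q$ and decays exponentially. Thus \eqref{eq:dual}
gives $\|G_\alpha*(\chi_K\mu)\|_{L^q}^q\le C\mu(K)$. If $g\ge0$ and
$G_\alpha*g\ge1$ on $K$, then
$$
\mu(K)\le\int g\;G_\alpha*(\chi_K\mu)\,dx\le C\|g\|_{L^{q'}}\,\mu(K)^{\frac1q}.
$$
Therefore $\mu(K)\le C\Cp(K)$, which proves the theorem.
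\end{pf}

\section{Preliminary lemmas for the proof of Theorem~\ref{T:2}}
Fix $\delta:=\min\{\alpha,N\}/2$. For $0<r\le1$, set
$$
\psi_r(x):=(r^2+|x|^2)^{\frac{\delta-N}2}(1+|x|^2)^{-\frac{\theta+\delta}2},\qquad
d_r(x):=\min\{1,r+|x|\}.
$$
Note that $\psi_1(x)=(1+|x|^2)^{-(N+\theta)/2}$. For a nonnegative measure or
function $\nu$, put
$$
[\nu]:=\sup_{x\in\R^N}(\psi_1*\nu)(x).
$$
This quantity is comparable to $\sup_x\nu(B(x,1))$. The following lemma is the
source of the damping mentioned in the Introduction.
\begin{lemma}\label{L:weight}
Let $0<r\le1$. Then $L\psi_r\ge-C\psi_rd_r^{-\theta}$ in $\R^N$. Moreover, there
is $c_0\in(0,1)$, independent of $r$, with the following property. If $y\in\R^N$,
$D:=B(y,d_r(y)/2)$ and a measurable set $E$ satisfies $|E\cap D|\le c_0|D|$, then
\begin{equation}\label{eq:damp}
L\psi_r(y)+\int_{\R^N\setminus E}\psi_r(x)J(x-y)\,dx\ge\psi_r(y)d_r(y)^{-\theta}.
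\end{equation}
\end{lemma}
\begin{pf}
Write $d=d_r(y)$. In $D$ the function $\psi_r$ is comparable to $\psi_r(y)$, and
$|\nabla^2\psi_r|\le C\psi_r(y)d^{-2}$. Hence
$$
L\psi_r(y)\ge-C\psi_r(y)d^{-\theta}-\int_{\R^N\setminus D}\psi_r(x)J(x-y)\,dx.
$$
For $|x|\ge|y|/2$ we have $\psi_r(x)\le C\psi_r(y)$, so this part of the integral
is at most $C\psi_r(y)d^{-\theta}$. For $|x|<|y|/2$ and $x\notin D$ we have
$|x-y|\ge c(r+|y|)$. If $|y|\le1$, the corresponding part is at most
$$
C(r+|y|)^{-N-\theta}\int_{B(0,|y|)}\psi_r\,dx\le C(r+|y|)^{\delta-N-\theta}
\le C\psi_r(y)d^{-\theta}.
$$
If $|y|>1$, it is at most $C|y|^{-N-\theta}\|\psi_r\|_{L^1}\le C\psi_r(y)$. This
proves the first assertion.

Among the sets $E$ with $|E\cap D|\le c_0|D|$, the integral of $|x-y|^{-N-\theta}$
over $D\setminus E$ is smallest for $E=B(y,c_0^{1/N}d/2)$. Thus
$$
\int_{D\setminus E}\psi_r(x)J(x-y)\,dx
\ge c\,\big(c_0^{-\theta/N}-1\big)\psi_r(y)d^{-\theta},
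$$
and \eqref{eq:damp} holds if $c_0$ is small enough.
\end{pf}

We next introduce a class of bounded solutions. The inequality below is a weak
form of the entropy inequalities of \cite{AAO,CJ}. Note that $L$ maps
$W^{2,1}(\R^N)$ into $L^1(\R^N)$.
\begin{definition}\label{D:adm}
Let $0<T<\infty$, and let $u_0\in L^\infty(\R^N)$ and
$f\in L^\infty(\R^N\times(0,T))$ be nonnegative. Set $\nu_t:=u_0+\int_0^tf\,ds$. A
nonnegative, bounded and weakly$^*$ continuous map $u:[0,T]\to L^\infty(\R^N)$ is
an admissible solution on $[0,T]$ with data $(u_0,f)$ if
\begin{equation}\label{eq:A1}
\int u(t)\eta\,dx+\int_0^t\!\!\int u^mL\eta\,dx\,ds=\int\nu_t\eta\,dx
\end{equation}
for $0\le t\le T$ and $\eta\in W^{2,1}(\R^N)$, and if, whenever $\eta\ge0$ and
$\lambda\ge0$, the function $z_\lambda:=(u^m-\lambda^m)_+$ satisfies
\begin{equation}\label{eq:A2}
\begin{split}
&\int(u(t)-\lambda)_+\eta\,dx\\
&\quad+\int_0^t\!\!\int z_\lambda(y,s)\bigg(L\eta(y)
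+\int_{\{u(\cdot,s)<\lambda\}}\eta(x)J(x-y)\,dx\bigg)\,dy\,ds\le\int\nu_t\eta\,dx.
\end{split}
\end{equation}
Here $0\cdot\infty=0$.
\end{definition}
This class is invariant under the scaling \eqref{eq:scale}. The last term on the
left of \eqref{eq:A2} also provides compactness.
\begin{lemma}\label{L:comp}
Let $u_j\ge0$ be measurable in $\R^N\times(0,T)$, $T<\infty$, and let
$0\le\epsilon_j\to0$. Assume that, for every ball $D$,
\begin{itemize}
\item[{\rm(i)}] $\{u_j\}$ is bounded in $L^p(D\times(0,T))$;
\item[{\rm(ii)}] $\{\partial_t(\eta*u_j)\}$ is bounded in $L^1(D\times(0,T))$ for
each $\eta\in C_0^\infty(\R^N)$;
\item[{\rm(iii)}] the integrals
$$
\int_0^T\!\!\int_D\int_{\epsilon_j<|h|<1}\chi_{\{u_j(x,t)<\lambda\}}
\frac{(u_j(x+h,t)^m-\lambda^m)_+}{|h|^{N+\theta}}\,dh\,dx\,dt
$$
are bounded uniformly in $j$ and $\lambda>0$.
\end{itemize}
Then a subsequence converges almost everywhere and in $L^1(D\times(0,T))$ for
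every ball $D$.
\end{lemma}
\begin{pf}
In this proof the constants may depend on $D$, $T$ and the bounds in (i)--(iii).
Let $0<\sigma<M$ and $0<r<1$. If $0\le a<a+\sigma<b\le M$, then
$\int_a^b(b^m-\lambda^m)\,d\lambda\ge c_{\sigma,M}>0$. We integrate (iii) over
$\lambda\in(0,M)$, and we also exchange the roles of $x$ and $x+h$, using a larger
ball. It follows that the set of $(x,h,t)\in D\times B(0,r)\times(0,T)$ where
$u_j(x,t)$ and $u_j(x+h,t)$ are both at most $M$ and differ by more than $\sigma$
has measure at most $C_{\sigma,M}r^{N+\theta}+C\epsilon_j^N$. Let $\rho_r$ be a
standard mollifier supported in $B(0,r)$. Using (i) where $u_j>M$, we obtain
$$
\limsup_{j\to\infty}\|u_j-\rho_r*u_j\|_{L^1(D\times(0,T))}
\le C(\sigma+M^{1-p})+C_{\sigma,M}r^\theta.
$$
The left-hand side therefore tends to $0$ as $r\to0$. For fixed $r$, the sequence
$\{\rho_r*u_j\}$ is bounded in $W^{1,1}(D\times(0,T))$ by (i) and (ii), hence
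precompact in $L^1$. So $\{u_j\}$ is precompact in $L^1(D\times(0,T))$, and a
diagonal argument ends the proof.
\end{pf}

\begin{lemma}\label{L:exist}
Let $u_0\ge0$ be bounded and continuous, and let $M>0$. Then there is a function
$u$ on $\R^N\times[0,\infty)$ which is, for every $T>0$, an admissible solution on
$[0,T]$ with data $(u_0,\min\{u,M\}^p)$.
\end{lemma}
\begin{pf}
Let $J_j:=J\chi_{\{|h|>1/j\}}$ and $L_jv:=\|J_j\|_{L^1}v-J_j*v$. Consider
$$
\partial_tu_j+L_ju_j^m=f_j:=\min\{u_j,M\}^p,\qquad u_j(0)=u_0+j^{-1},
$$
as an ordinary differential equation for bounded continuous functions with
positive infimum. Its vector field is locally Lipschitz. Let
$b(t):=\|u_0\|_{L^\infty}+1+M^pt$. Gronwall's inequality, applied to
$\sup_x(j^{-1}-u_j)_+$ and to $\sup_x(u_j-b)_+$, shows that $j^{-1}\le u_j\le b$.
In particular, $u_j$ is global.

Put $z:=(u_j^m-\lambda^m)_+$. Where $u_j>\lambda$ we have $L_ju_j^m\ge L_jz$, and
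where $u_j\le\lambda$ we have $L_jz=-J_j*z$. Hence, for each $x$ and almost all
$t$,
$$
\partial_t(u_j-\lambda)_++L_jz+\chi_{\{u_j<\lambda\}}J_j*z\le f_j.
$$
Since $J_j$ is even, $u_j$ satisfies \eqref{eq:A1} and \eqref{eq:A2} with $L_j$,
$J_j$ and the data $(u_0+j^{-1},f_j)$. Also, $L_j\eta\to L\eta$ in $L^1$ for
$\eta\in W^{2,1}$. Thus Lemma~\ref{L:comp} applies for every $T$, with
$\epsilon_j=1/j$; condition (iii) is \eqref{eq:A2} with $\eta=\psi_1$. Along a
subsequence, $u_j\to u$ almost everywhere in $\R^N\times(0,\infty)$.

The functions $t\mapsto\int u_j(t)\eta\,dx$ are locally Lipschitz uniformly in
$j$. After a change on a null set, $u$ is therefore weakly$^*$ continuous and
$u_j(t)\to u(t)$ weakly$^*$ for every $t$. Dominated convergence gives
\eqref{eq:A1}. In \eqref{eq:A2}, the first term is weakly$^*$ lower semicontinuous
by convexity, the term containing $J_j$ is handled by Fatou's lemma, and the other
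terms converge.
\end{pf}

\section{A potential estimate for admissible solutions}
For a nonnegative Radon measure $\nu$ and $0<r\le1$, set
$$
V_r\nu(x):=\int_0^rs^{\alpha-\delta-1}(\psi_s*\nu)(x)\,ds.
$$
The integral $\int_0^1s^{\alpha-\delta-1}\psi_s(y)\,ds$ is at most $C\psi_1(y)$ if
$|y|\ge1$. If $0<|y|<1$, it is at most
$C|y|^{\alpha-N}+C\int_{|y|}^1s^{\alpha-N-1}\,ds\le CG_\alpha(y)$. Indeed, in the
unit ball $G_\alpha(y)$ is comparable to $|y|^{\alpha-N}$, $\log(2/|y|)$ or $1$
according as $\alpha<N$, $\alpha=N$ or $\alpha>N$. Hence
\begin{equation}\label{eq:V}
V_1\nu\le C\big(G_\alpha*\nu+[\nu]\big).
\end{equation}
The purpose of this section is to establish the precise form of \eqref{eq:idea}.
\begin{proposition}\label{P:key}
Let $u$ be an admissible solution on $[0,T]$ and let $\nu:=\nu_T$. Let $\Lambda>0$
satisfy $[\nu]\le\Lambda$ and $[u(t)]\le\Lambda$ for $0\le t\le T$, and set
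$H:=G_\alpha*\nu+\Lambda$. Then
\begin{equation}\label{eq:K1}
\sup_{0\le t\le T}[u(t)]\le C\big([\nu]+T\Lambda^m\big).
\end{equation}
Furthermore, there is a constant $C_*$ such that, for almost all $x\in\R^N$ and
all $0<r\le1$,
\begin{align}
\label{eq:K2}
&\int_0^Tu(x,t)^p\,dt\le C\big(T\Lambda^p+H(x)^q\big),\\
\label{eq:K3}
&\int_0^Tu(x,t)^p\,\chi_{\{u(x,t)>2C_*H(x)r^{-\alpha}\}}\,dt\le CH(x)^{q-1}V_r\nu(x).
\end{align}
The constants $C$ and $C_*$ depend only on $N$, $\theta$, $\kappa$, $m$ and $p$.
\end{proposition}
\begin{pf}
We divide the proof into five steps. Set $Z_\lambda:=\int_0^Tz_\lambda\,dt$. For
$x\in\R^N$ and $0<r\le1$, put
$$
F(r):=(\psi_r*\nu)(x),\qquad
{\cal M}(r):=\Lambda+\sup_{0\le t\le T}\,\sup_{r\le s\le1}s^{-N}\int_{B(x,s)}u(y,t)\,dy.
$$
Both functions are nonincreasing in $r$, and ${\cal M}(1)\le C\Lambda$.

\step{1}
We show that there is $C_1$ such that, if $\lambda\ge C_1{\cal M}(r)$, then
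\begin{equation}\label{eq:S1}
\sup_{0\le t\le T}\big(\psi_r*(u(t)-\lambda)_+\big)(x)
+\big((\psi_rd_r^{-\theta})*Z_\lambda\big)(x)\le2F(r).
\end{equation}
By translation we may take $x=0$. Let $y\in\R^N$, $d:=d_r(y)$ and $D:=B(y,d/2)$.
If $d\le1/2$, then $D\subset B(0,2d)$ and $r\le2d\le1$. If $d>1/2$, then
$D\subset B(y,1)$ and $|D|\ge c$. In both cases the mean value of $u(t)$ on $D$ is
at most $C{\cal M}(r)$. If $C_1$ is large, Chebyshev's inequality gives
$|\{u(t)\ge\lambda\}\cap D|\le c_0|D|$ for all $t$ and $y$. By \eqref{eq:damp}, the
expression in parentheses in \eqref{eq:A2} with $\eta=\psi_r$ is then at least
$\psi_rd_r^{-\theta}$. This proves \eqref{eq:S1}.

\step{2}
We prove \eqref{eq:K1}. Let $\lambda:=C_1{\cal M}(1)\le C\Lambda$. We use
\eqref{eq:A1} with $\eta=\psi_1(x-\cdot)$, the inequality $L\psi_1\ge-C\psi_1$ and
$u^m\le\lambda^m+z_\lambda$. By \eqref{eq:S1} with $r=1$,
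$$
(\psi_1*u(t))(x)\le[\nu]+CT\lambda^m+C(\psi_1*Z_\lambda)(x)\le C\big([\nu]+T\Lambda^m\big).
$$

\step{3}
Write $H=H(x)$. We claim that ${\cal M}(r)\le CHr^{-\alpha}$ for $0<r\le1$. By the
monotonicity of $F$ and \eqref{eq:V},
$$
r^{\alpha-\delta}F(r)\le CV_r\nu(x)\le CH.
$$
Let $0<\tau<1$, $\tau r\le s\le r$ and $\lambda:=C_1{\cal M}(r)$. Since
$\psi_r\ge cr^{\delta-N}$ in $B(0,r)$, \eqref{eq:S1} gives
$$
s^{-N}\int_{B(x,s)}u(y,t)\,dy\le C\lambda+C(\tau r)^{-N}r^{N-\delta}F(r).
$$
Thus there is $C_2\ge1$, independent of $\tau$, such that
$$
{\cal M}(\tau r)\le C_2{\cal M}(r)+C_2\tau^{-N}Hr^{-\alpha}.
$$
Choose $\tau$ so that $C_2\tau^\alpha=1/2$. The numbers
$b_j:=\tau^{j\alpha}{\cal M}(\tau^j)$ satisfy $b_0\le CH$ and
$b_{j+1}\le b_j/2+CH$. Hence $b_j\le CH$ for all $j$, and the claim follows by
monotonicity. We fix $C_*$ such that
\begin{equation}\label{eq:S3}
C_1{\cal M}(1)\le C_*\Lambda,\qquad C_1{\cal M}(r)\le C_*Hr^{-\alpha}\quad(0<r\le1).
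\end{equation}

\step{4}
We show that, for almost all $x$, all $0<r\le1$ and all
$\lambda\ge C_1{\cal M}(r)$,
\begin{equation}\label{eq:S4}
Z_\lambda(x)\le C\int_0^rs^{\theta-\delta-1}F(s)\,ds.
\end{equation}
Let $\Gamma(y,t)$ be the heat kernel of $L$. By \cite[Theorem~1.1]{CK},
$0\le\Gamma(y,t)\le Ct(t^{1/\theta}+|y|)^{-N-\theta}$ for $0<t\le1$. Since
$d_s\ge s$, it follows that
\begin{equation}\label{eq:Gam}
\Gamma(\cdot,s^\theta)\le Cs^{\theta-\delta}\psi_sd_s^{-\theta}\le Cs^{-\delta}\psi_s,
\qquad0<s\le1.
\end{equation}
By \eqref{eq:A2}, $\int Z_\lambda L\eta\,dy\le\int\nu\eta\,dy$ for all nonnegative
$\eta\in W^{2,1}$. Taking for $\eta$ a translate of $\Gamma(t)*\rho_\epsilon$, where
$\rho_\epsilon$ is an even mollifier, we get
$$
\partial_t\big(\Gamma(t)*\rho_\epsilon*Z_\lambda\big)\ge-\Gamma(t)*\rho_\epsilon*\nu.
$$
We integrate over $(0,r^\theta)$ and let $\epsilon\to0$, recalling that
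$Z_\lambda$ and $\nu$ are bounded. At every Lebesgue point $x$ of $Z_\lambda$,
$$
Z_\lambda(x)\le(\Gamma(r^\theta)*Z_\lambda)(x)+\int_0^{r^\theta}(\Gamma(t)*\nu)(x)\,dt.
$$
Since $|Z_\lambda-Z_{\lambda'}|\le T|\lambda^m-\lambda'^m|$, almost every $x$ is a
Lebesgue point for all $\lambda$ at once. By \eqref{eq:S1} and \eqref{eq:Gam},
$$
Z_\lambda(x)\le Cr^{\theta-\delta}F(r)+C\int_0^rs^{\theta-\delta-1}F(s)\,ds.
$$
As $F$ is nonincreasing and $\theta>\delta$, the second term dominates the first.
This gives \eqref{eq:S4}.

\step{5}
Let $a>0$. If $u>2a$, then
$\int_{u/2}^u\lambda^{p-m-1}(u^m-\lambda^m)\,d\lambda=cu^p$. Therefore
\begin{equation}\label{eq:S5}
\int_0^Tu^p\chi_{\{u>2a\}}\,dt\le C\int_a^\infty\lambda^{q-2}Z_\lambda(x)\,d\lambda.
\end{equation}
For $\lambda\ge C_*Hr^{-\alpha}$, \eqref{eq:S3} allows us to apply \eqref{eq:S4}
with the radius $(C_*H/\lambda)^{1/\alpha}\le r$. By Fubini's theorem and
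$\theta-\alpha(q-1)=\alpha$,
\begin{equation}\label{eq:S6}
\begin{split}
\int_{C_*Hr^{-\alpha}}^\infty\lambda^{q-2}Z_\lambda(x)\,d\lambda
&\le C\int_0^rs^{\theta-\delta-1}F(s)\int_0^{C_*Hs^{-\alpha}}\lambda^{q-2}\,d\lambda\,ds\\
&\le CH^{q-1}V_r\nu(x).
\end{split}
\end{equation}
Together with \eqref{eq:S5}, this proves \eqref{eq:K3}. For
$C_*\Lambda\le\lambda\le C_*H$ we apply \eqref{eq:S4} with $r=1$. Since
$\theta>\alpha$, we find $Z_\lambda(x)\le CV_1\nu(x)\le CH$. Combining this with
\eqref{eq:S6} for $r=1$, we obtain
$\int_{C_*\Lambda}^\infty\lambda^{q-2}Z_\lambda(x)\,d\lambda\le CH^q$. Now
\eqref{eq:K2} follows from \eqref{eq:S5} with $a=C_*\Lambda$.
\end{pf}

\section{Proof of Theorem~\ref{T:2}}
We need the following theorem of Maz'ya and Verbitsky \cite{MV} on Bessel
potentials. The dependence on $\epsilon$ follows by homogeneity.
\begin{lemma}\label{L:MV}
Let $\nm{\mu}_1\le\epsilon$ and $w:=(G_\alpha*\mu)^q$. Then
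$\nm{w}_1\le C\epsilon^q$ and $G_\alpha*w\le C\epsilon^{q-1}G_\alpha*\mu$ almost
everywhere.
\end{lemma}
Since the unit ball has finite capacity, $[\mu]\le C_3\nm{\mu}_1$ for some
$C_3\ge1$. Recall also that $\|G_\alpha\|_{L^1}=1$. Hence, if $A>0$,
$\nm{\mu}_1\le\epsilon$ and $\epsilon$ is small enough in terms of $A$, then
\begin{equation}\label{eq:nubar}
\bar\nu:=\mu+A\big((G_\alpha*\mu)^q+\epsilon^q\big)\quad\mbox{satisfies}\quad
[\bar\nu]\le2C_3\epsilon,\quad G_\alpha*\bar\nu\le2G_\alpha*\mu+\epsilon
\end{equation}
almost everywhere.

\medskip
\begin{pf}[Proof of Theorem~\ref{T:2}]
The proof has three steps.

\step{1}
We find positive constants $A_1$, $A$, $\epsilon$ and $T_0<1$ with the following
property. If $u$ is an admissible solution on $[0,T_0]$ with data $(u_0,f)$ such
that $\nm{u_0}_1\le\epsilon$ and $f\le u^p$, then
\begin{equation}\label{eq:apr}
\sup_{0\le t\le T_0}[u(t)]\le A_1\epsilon,\qquad
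\int_0^{T_0}u^p\,dt\le A\big((G_\alpha*u_0)^q+\epsilon^q\big).
\end{equation}
Let $C_4\ge1$ be a constant for which \eqref{eq:K1} and \eqref{eq:K2} hold, and put
$A_1:=4C_3C_4$. Choose $A$ so that
\begin{equation}\label{eq:Achoice}
C_4\big(\epsilon^q+(2b+(A_1+1)\epsilon)^q\big)\le\frac A2(b^q+\epsilon^q)
\quad\mbox{for all }b,\epsilon\ge0.
\end{equation}
Then fix $\epsilon>0$ so that \eqref{eq:nubar} holds. Finally, fix $T_0\in(0,1)$ so
that
$$
C_4T_0(A_1\epsilon)^m\le\frac14A_1\epsilon,\qquad T_0(A_1\epsilon)^p\le\epsilon^q.
$$

Let $t_*$ be the supremum of those $t\in[0,T_0]$ for which
\begin{equation}\label{eq:boot}
\sup_{0\le s\le t}[u(s)]\le A_1\epsilon,\qquad
\int_0^tf\,ds\le A\big((G_\alpha*u_0)^q+\epsilon^q\big).
\end{equation}
The function $f$ is bounded, $t\mapsto[u(t)]$ is Lipschitz continuous by
\eqref{eq:A1}, and $[u_0]\le A_1\epsilon/4$. So $t_*>0$ and \eqref{eq:boot} holds at
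$t=t_*$. By \eqref{eq:nubar} with $\mu=u_0$, Proposition~\ref{P:key} applies on
$[0,t_*]$ with $\Lambda=A_1\epsilon$, $[\nu]\le2C_3\epsilon$ and
$H\le2G_\alpha*u_0+(A_1+1)\epsilon$. From \eqref{eq:K1}, \eqref{eq:K2} and
\eqref{eq:Achoice} we get
$$
\sup_{0\le t\le t_*}[u(t)]\le\frac34A_1\epsilon,\qquad
\int_0^{t_*}u^p\,dt\le\frac A2\big((G_\alpha*u_0)^q+\epsilon^q\big).
$$
Since $f\le u^p$, these bounds improve \eqref{eq:boot} by a fixed positive margin.
By continuity $t_*=T_0$, and \eqref{eq:apr} follows.

\step{2}
Assume that $\nm{\mu}_1\le\epsilon$. Let $\rho_j$ be nonnegative mollifiers whose
supports shrink to the origin, and let $M_j\to\infty$. Let $u_j$ be admissible
solutions on $[0,T_0]$ with data
$$
\mu_j:=\rho_j*\mu,\qquad f_j:=\min\{u_j,M_j\}^p.
$$
They exist by Lemma~\ref{L:exist}, because $[\mu]<\infty$ makes $\mu_j$ bounded and
continuous. We show that a subsequence converges almost everywhere to a solution
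to problem~\eqref{eq:P} in $\R^N\times[0,T_0)$.

The capacity is translation invariant, so $\nm{\mu_j}_1\le\epsilon$ and Step~1
applies. Let $\bar\nu$ be as in \eqref{eq:nubar}. By \eqref{eq:apr} and Jensen's
inequality,
\begin{equation}\label{eq:unif}
\nu^j:=\mu_j+\int_0^{T_0}f_j\,dt\le\mu_j+\int_0^{T_0}u_j^p\,dt\le\rho_j*\bar\nu.
\end{equation}
As $m<p$, it follows that
\begin{equation}\label{eq:unif2}
\sup_j\left[\int_0^{T_0}(u_j^p+u_j^m)\,dt\right]<\infty.
\end{equation}
This gives condition (i) of Lemma~\ref{L:comp}. Condition (ii) follows from
$\partial_t(\eta*u_j)=\eta*f_j-(L\eta)*u_j^m$ and $|L\eta|\le C_\eta\psi_1$.
Condition (iii), with $\epsilon_j=0$, follows from \eqref{eq:A2} with
$\eta=\psi_1$ and from $L\psi_1\ge-C\psi_1$. Thus, along a subsequence, $u_j\to u$
almost everywhere.

We next prove that $\{u_j^p\}$ is uniformly integrable on $D\times(0,T_0)$ for every
ball $D$. Put $\bar H:=G_\alpha*\bar\nu+A_1\epsilon$ and
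$H_j:=G_\alpha*\nu^j+A_1\epsilon$. By \eqref{eq:nubar} and Lemma~\ref{L:MV},
$\bar H\in L^q_{loc}$. By \eqref{eq:unif},
$$
H_j\le\rho_j*\bar H,\qquad V_r\nu^j\le\rho_j*V_r\bar\nu.
$$
In particular, $\{H_j^q\}$ is uniformly integrable on $D$. Moreover,
$V_r\bar\nu\le C\bar H$ by \eqref{eq:V}, and $V_r\bar\nu\to0$ as $r\to0$ wherever
$V_1\bar\nu$ is finite. Hence $V_r\bar\nu\to0$ in $L^q_{loc}$.

For $M>0$ and $0<r\le1$, let $E_j:=\{x\in D:2C_*H_j(x)r^{-\alpha}>M\}$. We use
\eqref{eq:K3} on $D\setminus E_j$ and \eqref{eq:K2} on $E_j$, with
$\Lambda=A_1\epsilon$. Since $T_0\Lambda^p\le\epsilon^q\le H_j^q$, we obtain
$$
\int_D\int_0^{T_0}u_j^p\chi_{\{u_j>M\}}\,dt\,dx
\le C\|H_j\|_{L^q(D)}^{q-1}\|V_r\nu^j\|_{L^q(D)}+C\int_{E_j}H_j^q\,dx.
$$
The first term tends to $0$ as $r\to0$, uniformly in $j$. For fixed $r$, the second
tends to $0$ as $M\to\infty$, uniformly in $j$. This proves the uniform
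integrability.

By Vitali's theorem, $u_j\to u$, $u_j^m\to u^m$ and $f_j\to u^p$ in
$L^1(D\times(0,T_0))$ for every $D$. By \eqref{eq:unif2}, also
$\psi_1u_j^m\to\psi_1u^m$ in $L^1(\R^N\times(0,T_0))$. By \eqref{eq:A1}, $u_j$
satisfies \eqref{eq:weak} on $[0,T_0)$ with $u^p$ and $\mu$ replaced by $f_j$ and
$\mu_j$. Letting $j\to\infty$, we see that $u$ solves problem~\eqref{eq:P} in
$\R^N\times[0,T_0)$.

\step{3}
The number $\Cp(K)$ is the infimum of $\|(1-\Delta)^{\alpha/2}\phi\|_{L^{q'}}^{q'}$
over Schwartz functions $\phi\ge1$ on $K$ (see \cite[Chapter~2]{AH}), and a fixed
dilation is an isomorphism of the Bessel potential space. Hence there is $C_5$ such
that $\nm{\mu}_{T/T_0}\le C_5\nm{\mu}_T$ for all $\mu$ and $0<T<\infty$. Set
$\gamma_2:=\epsilon/C_5$ and assume that $\nm{\mu}_T\le\gamma_2$.

By Lemma~\ref{L:exist} there are functions $u_j$ on $\R^N\times[0,\infty)$ that are
admissible on every bounded time interval with data
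$(\rho_j*\mu,\min\{u_j,j\}^p)$. If $T<\infty$, we apply the scaling
\eqref{eq:scale} with $R^{\theta n}=T/T_0$. It maps $[0,T)$ to $[0,T_0)$ and gives
$\nm{\mu_R}_1\le\epsilon$. By Step~2, a subsequence of $\{u_j\}$ converges to a
solution in $\R^N\times[0,T)$. If $T=\infty$, the same argument applies to the same
sequence on $[0,i)$ for each $i=1,2,\dots$, and a diagonal subsequence converges to
a global-in-time solution.
\end{pf}

\section{Proofs of Corollaries~\ref{C:1}, \ref{C:2} and \ref{C:3}}
\begin{pf}[Proof of Corollary~\ref{C:1}]
The two problems have the same $q$ and $\alpha$, and the two times give the same
radius $R_T$. We apply Theorem~\ref{T:1} to the first problem and
Theorem~\ref{T:2} to the second.
\end{pf}

We recall some standard properties of capacities (see \cite[Chapters~2 and 5]{AH}).
The capacity $\Cp_R$ is associated with the kernel $R^{\alpha-N}G_\alpha(\cdot/R)$
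of $(R^{-2}-\Delta)^{-\alpha/2}$, which increases with $R$. Thus $\nm{\mu}_T$ is
nondecreasing in $T$. By H\"older's inequality, $\Cp_R(K)\ge R^{-\alpha q'}|K|$. If
$p<p_c$, that is, $\alpha q'>N$, then $\Cp(K)$ is comparable to the number of unit
dyadic cubes meeting $K$. Hence
\begin{equation}\label{eq:sub}
c\,\nm{\mu}_T\le R_T^{\alpha q'-N}\sup_{x\in\R^N}\mu(B(x,R_T))\le C\nm{\mu}_T
\quad\mbox{if}\quad p<p_c.
\end{equation}
Put $\Theta(s):=s^{N-\alpha q'}$ if $p>p_c$ and
$\Theta(s):=[\log(e+1/s)]^{-N/\theta}$ if $p=p_c$. Then, for $0<s\le1$,
\begin{equation}\label{eq:ball}
\Cp\big(\overline{B(0,s)}\big)\le C\Theta(s),\qquad
\Cp(K)\ge c\,\Theta(s)\quad\mbox{if}\quad|K|=|B(0,s)|.
\end{equation}
The lower bound is a form of the Sobolev inequality if $p>p_c$ and of the Trudinger
inequality if $p=p_c$. For $p>p_c$ it holds for $\Cp_\infty$ and all $s>0$.

\medskip
\begin{pf}[Proof of Corollary~\ref{C:2}]
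Assertion~(1) follows from \eqref{eq:sub}, Theorem~\ref{T:1}, and
Theorem~\ref{T:2} with small $T$.

Let $p\ge p_c$. For $0<s\le1$, the integral of $\mu_*$ over $B(0,s)$ is comparable
to $\Theta(s)$. For each $R>0$ we have $R^{N-\alpha q'}\Theta(s/R)/\Theta(s)\to1$ as
$s\to0$. If $\mu\ge\gamma\mu_*$ near the origin, then \eqref{eq:ball} with small $s$
gives $\nm{\mu}_T\ge c\gamma$ for every $T>0$. For large $\gamma$,
Theorem~\ref{T:1} excludes local-in-time solutions.

In $B(0,1)$ the function $\mu_*$ is comparable to a radially decreasing function,
and outside $B(0,1)$ it is bounded. By rearrangement, \eqref{eq:ball} and
$|K|\le\Cp(K)$, we get $\nm{\mu_*}_1\le C$. If $\mu\le\gamma'\mu_*+C_0$ and $T\le1$,
it follows that
$$
\nm{\mu}_T\le C\gamma'+C_0R_T^{\alpha q'}.
$$
We take $C\gamma'\le\gamma_2/2$ and then $T$ small, and apply Theorem~\ref{T:2}.
\end{pf}

\begin{pf}[Proof of Corollary~\ref{C:3}]
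Let $p\le p_c$. By \eqref{eq:sub} and \eqref{eq:ball}, $\nm{\mu}_\infty<\infty$ only
if $\mu=0$. Let $u$ be a solution to the equation in $\R^N\times(0,\infty)$. For
almost all $\tau>0$, the initial trace of $u(\cdot,\cdot+\tau)$ is $u(\cdot,\tau)$.
Theorem~\ref{T:1} gives $u(\cdot,\tau)=0$, which proves assertion~(1).

Let $p>p_c$. Then $\alpha<N$, and the kernels of $\Cp_R$ increase to the Riesz
kernel $I_\alpha$ as $R\to\infty$. In particular, $\Cp_R\ge\Cp_\infty$. Conversely,
let $g\ge0$ satisfy $I_\alpha*g\ge1$ on a compact set $K$, and let $0<\sigma<1$. The
sets $\{R^{\alpha-N}G_\alpha(\cdot/R)*g>\sigma\}$ are open and increase with $R$, and
their union contains $K$. So one of them contains $K$. It follows that
$\Cp_R(K)\downarrow\Cp_\infty(K)$, which gives the formula for $\nm{\mu}_\infty$.
By rearrangement and the lower bound for $\Cp_\infty$, we have
$\nm{\mu_*}_\infty\le C$. Theorem~\ref{T:2} with $T=\infty$ now yields
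assertion~(2).
\end{pf}

\end{document}
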